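\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\M{{\mathcal M}}
\newcommand\Mb{{\overline{\mathcal M}}}
\newcommand\N{{\mathcal N}}
\newcommand\I{{\mathcal I}}
\newcommand\J{{\mathcal J}}
\newcommand\K{{\mathcal K}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The Dykema--Kalton theorem]{A short proof of the Dykema--Kalton theorem on sums of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\I$ and $\J$ be bimodules of $\tau$--measurable operators over a
type II factor with separable predual. We give a short, elementary proof
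of Dykema and Kalton's description of $[\I,\J]$. One argument covers types
II$_1$ and II$_\infty$, no theorem on commutators is assumed, and the
description is obtained for all operators, normal or not.
\end{abstract}

\maketitle

\section{Introduction and description of results}

Let $\M$ be a type II factor whose predual is separable, and let $\tau$
be a faithful normal semifinite trace on it, with $\tau(1)=1$ if $\M$ is
finite. We write $\Mb$ for Nelson's $*$--algebra of $\tau$--measurable
operators~\cite{Nelson}. By a \emph{submodule} we mean a linear subspace
$\I\subseteq\Mb$ with $\M\I\M\subseteq\I$. For submodules $\I$ and $\J$,
the products $AB$ with $A\in\I$ and $B\in\J$ span a submodule $\I\J$, and
the commutators $[A,B]=AB-BA$ span a subspace $[\I,\J]$. The singular
numbers of $T\in\Mb$ are
\[
\mu_t(T)=\inf\{\|T(1-p)\| : p\in\M\text{ a projection},\ \tau(p)\le t\}
\qquad(0<t<\infty),
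\]
and $\mu(\I)$ denotes the set of functions $\mu(T):t\mapsto\mu_t(T)$ with
$T\in\I$. When $\M$ is finite, these functions vanish on $[1,\infty)$.

The main theorem of Dykema and Kalton's paper~\cite[Theorems 4.6
and~4.7]{DK} states that a normal operator $T\in\I\J$ lies in $[\I,\J]$
exactly when some $h\in\mu(\I\J)$ satisfies
\begin{equation}\label{eq:DK}
\big|\tau\big(TE_{|T|}(\mu_s(T),\mu_r(T)]\big)\big|\le rh(r)+sh(s)
\qquad(0<r<s<\infty),
\end{equation}
where $E_{|T|}$ is the spectral measure of $|T|$. (In the finite case they
use the equivalent form given in Corollary~\ref{cor:II1} below.) It follows
that $[\I,\J]=[\I\J,\M]$. The corresponding theorem for ideals of $B(H)$
is due to Dykema, Figiel, Weiss and Wodzicki~\cite{DFWW}, after Kalton's
work on the trace class~\cite{Kalton}, and the commutative counterpart is
due to Figiel and Kalton~\cite{FigielKalton}.

In~\cite{DK}, necessity is proved by constructing projections adapted to
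all the entries of the commutators at once and estimating the resulting
corners. For sufficiency, the spectral projections of $|T|$ are refined to
a continuous family, and the averages of $T$ over dyadic blocks are
subtracted. Each block is then handled by quoting the theorem of Fack and
de la Harpe~\cite{FH} that a trace--zero element of a II$_1$--factor is a
sum of ten commutators with controlled norms. The averages require a
second construction of commutators, by weighted shifts. All this is done
once for each type, and there is a further reduction when
$\mu_t(T)\not\to0$. The number ten has since been lowered to two by
Marcoux~\cite{Marcoux} and to one by Wang~\cite{Wang}, who builds
on~\cite{WFY}. Substituting these deeper results leaves the rest of the
argument unchanged, and we know of no other proof.

We prove the theorem, without the assumption of normality, from three
observations.

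The first is that each operator in an identity $T=\sum[A_i,B_i]$ may be
truncated separately, at its own $t$-th singular number. The identity then
fails by an operator $D_t$ of rank $O(t)$, and the trace
in~\eqref{eq:DK} is exactly $\tau(D_r)-\tau(D_s)$. This gives necessity.

The second is that~\eqref{eq:DK} allows us to write the matrix $T\oplus0$,
apart from a harmless bounded term, as the sum of two block diagonal
operators all of whose blocks have trace zero. Neither a continuous family
of projections nor a separate construction for the averages is needed, and
the same formula serves for both types.

The third disposes of the blocks. If a self--adjoint operator is cut at a
median of its spectral distribution and the two halves are added in a
corner of half the size, then the diameter of the spectrum does not
increase. A single recursion based on this fact proves the theorem of Fack
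and de la Harpe for factors.

Several ideas are borrowed. The use of dyadic spectral blocks, the
blockwise appeal to a result on II$_1$--factors, the choice of a constant by
intersecting intervals, and the elementary facts~\eqref{eq:prod}
and~\eqref{eq:incl} come from~\cite{DK}. Working with finite rank
approximants is in the spirit of Pietsch's dyadic
representations~\cite{Pietsch}, which Levitina and Usachev~\cite{LU}
extended to semifinite algebras in order to describe symmetric
functionals. Pushing an operator through a sequence of shrinking
orthogonal corners, and separating even from odd terms, go back
to~\cite{FH} and~\cite{Fack}. Lemma~\ref{lem:infinite} is classical
(see~\cite{Halmos}), and we prove it by Pop's Neumann series
argument~\cite{Pop}. The applications of the theorem
in~\cite[\S\S5--6]{DK} are not treated here.

In \S\ref{sec:prelim} we collect the background that we assume, namely
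basic properties of singular numbers and the classification of submodules.
Both are also assumed in~\cite{DK}. In \S\ref{sec:bounded} we treat bounded
operators, and in \S\ref{sec:comm} we prove the theorem.

\section{Preliminaries on singular numbers and modules}\label{sec:prelim}

For $X\in\Mb$, the function $\mu(X)$ is finite, nonincreasing and right
continuous. Moreover,
\begin{equation}\label{eq:FK}
\tau\big(E_{|X|}(\mu_t(X),\infty)\big)\le t,\qquad
\mu_t(aXb)\le\|a\|\,\|b\|\,\mu_t(X)\quad(a,b\in\M);
\end{equation}
see~\cite[\S2]{FK}. The \emph{rank} $\rk X$ is the common trace of the left
and right support projections of $X$. Thus
\[
\rk(X+Y)\le\rk X+\rk Y,\qquad \rk(XY)\le\min(\rk X,\rk Y).
\]
If $X,Y\in\M$ and $X$ has finite rank, then $|\tau(X)|\le\|X\|\rk X$ and
$\tau([X,Y])=0$.

For $t>0$, define the \emph{truncation} $X^{(t)}=XE_{|X|}[0,\mu_t(X)]$.
By~\eqref{eq:FK},
\begin{equation}\label{eq:trunc}
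\|X^{(t)}\|\le\mu_t(X),\qquad\rk(X-X^{(t)})\le t.
\end{equation}
For $r<s$, the difference
$X^{(r)}-X^{(s)}=XE_{|X|}(\mu_s(X),\mu_r(X)]$ is bounded and has finite
rank.

In the next lemma the normalization of the trace plays no role.

\begin{lemma}\label{lem:block}
Let $(q_n)_{n\in\Ints}$ be pairwise orthogonal projections with
$\tau(q_n)\le C2^n$, where $C>0$. Let $g:(0,\infty)\to[0,\infty)$ be
nonincreasing, and let $X_n\in q_n\M q_n$ satisfy $\|X_n\|\le g(2^n)$. Then
the block diagonal operator $X=\sum_nX_n$ belongs to $\Mb$, and
$\mu_t(X)\le g(t/(2C))$ for all $t>0$.
\end{lemma}

\begin{proof}
The direct sum $X$ is closed, densely defined and affiliated with $\M$.
Given $t$, choose $m$ with $C2^m\le t<C2^{m+1}$ and put $p=\sum_{n<m}q_n$.
Then $\tau(p)\le t$ and $\|X(1-p)\|\le g(2^m)\le g(t/(2C))$.
\end{proof}

Sums and products of such operators are computed block by block, since an
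element $X$ of $\Mb$ is determined by the products $Xq_n$ and
$X(1-\sum_nq_n)$.

Let $\Dc$ be the set of nonincreasing, right continuous functions
$g:(0,\infty)\to[0,\infty)$ such that $g(t)=0$ whenever $t\ge\tau(1)$. We
use Guido and Isola's type II version of Calkin's correspondence in the
following form.

\begin{prop}[\cite{GI}]\label{prop:GI}
Let $\K$ be a submodule. An operator $X\in\Mb$ lies in $\K$ if and only if
$\mu(X)\in\mu(\K)$. The set $\mu(\K)$ is closed under addition. If
$h\in\mu(\K)$, $g\in\Dc$, $C\ge1$ and $g(t)\le Ch(t/C)$ for all $t$, then
$g\in\mu(\K)$.
\end{prop}

Fix pairwise orthogonal projections $e_n\in\M$, $n\in\Ints$, such that
\begin{equation}\label{eq:en}
\tau(e_n)=2^n\ \text{ if }2^n<\tau(1),\qquad e_n=0\ \text{ otherwise.}
\end{equation}
For $g\in\Dc$, the operator $S_g=\sum_ng(2^n)e_n$ satisfies
$g(t)\le\mu_t(S_g)\le g(t/2)$. Since $S_gS_{g'}=S_{gg'}$,
Proposition~\ref{prop:GI} shows that for any submodules $\I$ and $\J$,
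\begin{equation}\label{eq:prod}
\mu(A)\mu(B)\in\mu(\I\J)\qquad(A\in\I,\ B\in\J).
\end{equation}
We also have
\begin{equation}\label{eq:incl}
[\I\J,\M]\subseteq[\I,\J]\subseteq\I\J.
\end{equation}
The first inclusion follows from $[AB,Y]=[A,BY]-[YA,B]$. The second
follows from $BA=(A^*B^*)^*$, because submodules are closed under
adjoints, by polar decomposition.

\section{Commutators of bounded operators}\label{sec:bounded}

\begin{lemma}\label{lem:finite}
Let $\N$ be a II$_1$--factor with tracial state $\tau$, and let $z\in\N$
have trace zero. Then $z=\sum_{k=1}^4[a_k,b_k]$ for some $a_k,b_k\in\N$
with $\|a_k\|\le3\|z\|$ and $\|b_k\|\le1$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts, it is enough to write a self--adjoint $x$
of trace zero as a sum of two such commutators.

For a nonzero projection $p$ and a self--adjoint $a\in p\N p$, let
$[\alpha,\beta]$ be the smallest interval with $\alpha p\le a\le\beta p$,
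and put $\osc_p(a)=\beta-\alpha$. This is subadditive in $a$. Since
$\tau(a)/\tau(p)\in[\alpha,\beta]$, we have
\begin{equation}\label{eq:norm}
\|a\|\le\osc_p(a)+|\tau(a)|/\tau(p).
\end{equation}
Taking spectral projections in $p\N p$, choose a median $m$ of $a$, so that
$\tau(E_a[\alpha,m))\le\tau(p)/2\le\tau(E_a[\alpha,m])$. Choose a
projection $p'$ of trace $\tau(p)/2$ between these two spectral
projections, and let $p''=p-p'$. Then $p'$ and $p''$ commute with $a$,
$\alpha p'\le ap'\le mp'$ and $mp''\le ap''\le\beta p''$. Hence
\begin{equation}\label{eq:halve}
\osc_{p'}(ap')+\osc_{p''}(ap'')\le\osc_p(a).
\end{equation}
We call this \emph{halving $p$ for $a$}.

Put $r_0=1$, and for $k\ge1$ let $r_{k-1}=p_k+r_k$ be a halving of
$r_{k-1}$ for $xr_{k-1}$. The projections $p_1,p_2,\ldots$ commute with
$x$, and
\[
\tau(p_k)=2^{-k},\qquad\sum_kp_k=1,\qquad
\sum_k\osc_{p_k}(xp_k)\le\osc_1(x)\le2\|x\|.
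\]
Define self--adjoint elements $y_k\in p_k\N p_k$ recursively, starting from
$y_1=xp_1$. Given $y_k$, halve $p_k$ for $y_k$. Let $v_k$ and $w_k$ be
partial isometries with initial projection $p_{k+1}$ whose final
projections are the two halves, and set
\begin{equation}\label{eq:rec}
y_{k+1}=xp_{k+1}+v_k^*y_kv_k+w_k^*y_kw_k.
\end{equation}
Then $\tau(y_{k+1})=\tau(xp_{k+1})+\tau(y_k)$ and, by~\eqref{eq:halve},
\[
\osc_{p_{k+1}}(y_{k+1})\le\osc_{p_{k+1}}(xp_{k+1})+\osc_{p_k}(y_k).
\]
By induction, $\osc_{p_k}(y_k)\le2\|x\|$ and
$\tau(y_k)=\tau(x(1-r_k))=-\tau(xr_k)$. As $\tau(r_k)=\tau(p_k)$,
inequality~\eqref{eq:norm} gives $\|y_k\|\le3\|x\|$.

Thus $y=\sum_ky_k$ converges strongly and $\|y\|\le3\|x\|$. The strong sums
$v=\sum_kv_k$ and $w=\sum_kw_k$ are partial isometries, and
$vv^*+ww^*=\sum_kp_k=1$. Summing~\eqref{eq:rec} over $k$ and adding
$y_1=xp_1$ yields $y=x+v^*yv+w^*yw$, that is,
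\[
x=[yv,v^*]+[yw,w^*].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:infinite}
In a II$_\infty$--factor $\M$, every element is a sum of two commutators.
\end{lemma}

\begin{proof}
Take isometries $u_1,u_2\in\M$ with orthogonal ranges. The map
$\Theta(y)=\frac12(u_1yu_1^*+u_2yu_2^*)$ on $\M$ has norm $\frac12$, so
$\mathrm{id}-\Theta$ is surjective. Finally,
$y-\Theta(y)=\frac12[yu_1^*,u_1]+\frac12[yu_2^*,u_2]$.
\end{proof}

\section{Sums of commutators in modules}\label{sec:comm}

For a submodule $\K$, call a function $\varphi:(0,\infty)\to\Cpx$
\emph{$\K$--controlled} if there is $h\in\mu(\K)$ such that
\begin{equation}\label{eq:control}
|\varphi(r)-\varphi(s)|\le rh(r)+sh(s)\qquad(r,s>0).
\end{equation}
These functions form a vector space that is closed under taking real and
imaginary parts. For $T\in\Mb$, put
\[
\varphi_T(t)=\tau(T^{(t)}-T^{(1)}).
\]
Since $\varphi_T(r)-\varphi_T(s)=\tau(T^{(r)}-T^{(s)})$,
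condition~\eqref{eq:DK} holds for some $h\in\mu(\I\J)$ precisely when
$\varphi_T$ is $\I\J$--controlled.

\begin{lemma}\label{lem:nec}
Let $\I$ and $\J$ be submodules. If $T_1,\ldots,T_m\in\I\J$ and
$\sum_jT_j\in[\I,\J]$, then $\sum_j\varphi_{T_j}$ is $\I\J$--controlled.
\end{lemma}

\begin{proof}
Write $\sum_jT_j=\sum_{i=1}^N[A_i,B_i]$ with $A_i\in\I$ and $B_i\in\J$, and
put
\[
D_t=\sum_{j=1}^mT_j^{(t)}-\sum_{i=1}^N[A_i^{(t)},B_i^{(t)}].
\]
We use twice the identity
\begin{equation}\label{eq:bilinear}
[A,B]-[A',B']=[A-A',B]+[A',B-B'].
\end{equation}
Together with~\eqref{eq:trunc}, it shows that
$[A_i,B_i]-[A_i^{(t)},B_i^{(t)}]$ has rank at most $4t$. Therefore
$\rk D_t\le(m+4N)t$, and so $|\tau(D_t)|\le th(t)$, where
\[
h=(m+4N)\Big(\sum_j\mu(T_j)+2\sum_i\mu(A_i)\mu(B_i)\Big).
\]
By~\eqref{eq:prod}, $h\in\mu(\I\J)$. Next, \eqref{eq:bilinear} shows that
$[A_i^{(r)},B_i^{(r)}]-[A_i^{(s)},B_i^{(s)}]$ is a sum of two commutators
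of bounded operators, each with one entry of finite rank. Its trace is
thus zero, and hence
\[
\sum_j\big(\varphi_{T_j}(r)-\varphi_{T_j}(s)\big)=\tau(D_r)-\tau(D_s).
\]
The right side has modulus at most $rh(r)+sh(s)$.
\end{proof}

\begin{lemma}\label{lem:suf}
Let $\K$ be a submodule and let $T\in\K$ be normal. If $\varphi_T$ is
$\K$--controlled, then $T\in[\K,\M]$.
\end{lemma}

\begin{proof}
Let $d=\lim_{t\to\infty}\mu_t(T)$, and put
\[
f=E_{|T|}(d,\infty),\qquad
f_n=E_{|T|}\big(\mu_{2^{n+1}}(T),\mu_{2^n}(T)\big]\quad(n\in\Ints).
\]
The $f_n$ are pairwise orthogonal and commute with $T$. By~\eqref{eq:FK},
$\tau(f_n)\le2^{n+1}$ and $\tau(f-\sum_{n\ge m}f_n)\le2^m$ for all $m$, so
$\sum_nf_n=f$. We have $\|T(1-f)\|\le d$. If $d>0$, then $\M$ is of type
II$_\infty$ and $\M\subseteq\K$ by Proposition~\ref{prop:GI}, so
$T(1-f)\in[\K,\M]$ by Lemma~\ref{lem:infinite}. In all cases, then, it
suffices to prove that $Tf\in[\K,\M]$.

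Choose $h\in\mu(\K)$ satisfying~\eqref{eq:control} for $\varphi_T$. Adding
$\mu(T)$ to $h$, we may assume $h\ge\mu(T)$. If $\psi$ is the real or the
imaginary part of $\varphi_T$, then $\psi(r)-rh(r)\le\psi(s)+sh(s)$ for all
$r$ and $s$. So the number $\sup_r(\psi(r)-rh(r))$ lies within $th(t)$ of
$\psi(t)$ for every $t$. Consequently there is $c\in\Cpx$ such that the
numbers $c_n=2^{-n}(\varphi_T(2^n)-c)$ satisfy
\[
|c_n|\le2h(2^n)\qquad(n\in\Ints).
\]
With $e_n$ as in~\eqref{eq:en}, we have $\tau(c_ne_n)=2^nc_n$ for all $n$,
because $h(2^n)=0$ whenever $e_n=0$. Therefore
\begin{equation}\label{eq:balance}
\tau(Tf_n)=\varphi_T(2^n)-\varphi_T(2^{n+1})=\tau(c_ne_n-c_{n+1}e_{n+1}).
\end{equation}

Now pass to the factor $M_2(\M)$ with the trace
$\tau_2=\mathrm{Tr}\otimes\tau$, whose algebra of measurable operators is
$M_2(\Mb)$. Writing $\oplus$ for diagonal matrices, put
\[
Z_n=Tf_n\oplus(c_{n+1}e_{n+1}-c_ne_n),\qquad q_n=f_n\oplus(e_n+e_{n+1}).
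\]
Then $Z_n\in q_nM_2(\M)q_n$ and, using~\eqref{eq:balance},
\[
\tau_2(Z_n)=0,\qquad\|Z_n\|\le2h(2^n),\qquad\tau_2(q_n)\le5\cdot2^n.
\]
The corner $q_nM_2(\M)q_n$ is zero or a II$_1$--factor. By
Lemma~\ref{lem:finite}, $Z_n$ is a sum of four commutators in this corner,
with first entries of norm at most $6h(2^n)$ and second entries of norm at
most $1$.

The $q_n$ with $n$ even are pairwise orthogonal, and so are those with $n$
odd. By Lemma~\ref{lem:block}, each of the operators
$\sum_{n\text{ even}}Z_n$ and $\sum_{n\text{ odd}}Z_n$ is therefore a sum
of four commutators $[X,Y]$ with
\begin{equation}\label{eq:XY}
X\in M_2(\Mb),\qquad\mu_t(X)\le6h(t/10)\quad(t>0),\qquad Y\in M_2(\M).
\end{equation}
The lower right entries of these two operators are
$-\sum_n(-1)^nc_ne_n$ and $\sum_n(-1)^nc_ne_n$, so
\begin{equation}\label{eq:evenodd}
Tf\oplus0=\sum_{n\text{ even}}Z_n+\sum_{n\text{ odd}}Z_n.
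\end{equation}

For $X$ and $Y$ as in~\eqref{eq:XY}, the matrix entries $X_{ij}$ satisfy
$\mu_t(X_{ij})\le\mu_t(X)$, so they belong to $\K$ by
Proposition~\ref{prop:GI}. The sum of the two diagonal entries of $[X,Y]$
is $\sum_{i,j}[X_{ij},Y_{ji}]$, which thus lies in $[\K,\M]$. Adding the
diagonal entries in~\eqref{eq:evenodd} gives $Tf\in[\K,\M]$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\I$ and $\J$ be submodules of $\Mb$, where $\M$ is a factor of type
II$_1$ or II$_\infty$ with separable predual. For any $T\in\I\J$, normal or
not, the following are equivalent:
\begin{enumerate}
\item[(a)] $T\in[\I,\J]$;
\item[(b)] inequality~\eqref{eq:DK} holds for some $h\in\mu(\I\J)$;
\item[(c)] $T\in[\I\J,\M]$.
\end{enumerate}
In particular, $[\I,\J]=[\I\J,\M]$.
\end{thm}

\begin{proof}
By~\eqref{eq:incl}, (c) implies (a). By Lemma~\ref{lem:nec} with $m=1$,
(a) implies~(b).

Assume (b). For normal $T$, Lemma~\ref{lem:suf} gives (c) at once. In
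general, write $T=H+iK$ with $H,K\in\I\J$ self--adjoint. Since
$\varphi_{\lambda X}=\lambda\varphi_X$ when $|\lambda|=1$,
Lemma~\ref{lem:nec} applied to $T+(-H)+(-iK)=0$ shows that
$\varphi_T-\varphi_H-i\varphi_K$ is $\I\J$--controlled. Hence so is
$\varphi_H+i\varphi_K$, and so are its real and imaginary parts
$\varphi_H$ and $\varphi_K$. By Lemma~\ref{lem:suf}, $H$ and $K$ lie in
$[\I\J,\M]$, which proves~(c).

The last assertion follows because $[\I,\J]\subseteq\I\J$.
\end{proof}

For finite factors we recover the formulation of~\cite[Theorem 4.6]{DK}.

\begin{cor}\label{cor:II1}
When $\M$ is of type II$_1$, an operator $T\in\I\J$ lies in $[\I,\J]$
exactly when some $h\in\mu(\I\J)$ satisfies
\begin{equation}\label{eq:II1}
\big|\tau\big(TE_{|T|}[0,\mu_r(T)]\big)\big|\le rh(r)\qquad(0<r<1).
\end{equation}
\end{cor}

\begin{proof}
The left side of~\eqref{eq:II1} is $|\tau(T^{(r)})|$, and both $T^{(t)}$
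and $h(t)$ vanish for $t\ge1$. Thus~\eqref{eq:II1} is the case $s=1$
of~\eqref{eq:DK}, and it implies~\eqref{eq:DK} by the triangle inequality.
\end{proof}

\begin{remark}
The theorem does not involve the number of commutators, and we have not
tried to minimize it. For normal $T$ with $\mu_t(T)\to0$, the proof of
Lemma~\ref{lem:suf} uses eight commutators of matrices, hence at most $32$
in $\Mb$. The constructions in~\cite{DK} use $12$ in type II$_1$ and $14$
in type II$_\infty$. In type II$_\infty$ our count drops to nine. Indeed,
with $u_1,u_2$ as in Lemma~\ref{lem:infinite}, the homomorphism
$X\mapsto\sum_{i,j}u_iX_{ij}u_j^*$ carries $T\oplus0$ to
$T-[Tu_1^*,u_1]$.
\end{remark}

\end{document}
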